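\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{open}[thm]{\bf Problem}
\newtheorem*{mthm}{\bf Main Theorem}
\newtheorem*{mcor}{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tl}{\tilde\lambda}
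\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sQ}{\mathsf{Q}}

\title[Lyubeznik numbers in mixed characteristic]{On Lyubeznik numbers of projective schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Lyubeznik asked whether the Lyubeznik numbers at the vertex of the cone over a projective scheme are independent of the embedding. Over a field, the answer is yes in positive characteristic and no in characteristic zero. We settle the mixed characteristic case: the answer is yes for every projective scheme over every Noetherian local ring of positive residue characteristic. The main step uses $p$-adic Hodge theory to determine which local cohomology classes with torsion coefficients come from characteristic zero. It also shows that the kernel and cokernel of $p$ on any local cohomology module of an unramified regular local ring are $F$-finite $F$-modules, and it gives a formula for the Lyubeznik numbers of schemes of finite type over the Witt vectors in terms of \'etale cohomology.
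\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a Noetherian local ring whose residue field $k$ has characteristic $p>0$. Write its completion as $R/I$, where $R$ is a complete unramified regular local ring of mixed characteristic and of dimension $n$. N\'u\~nez-Betancourt and Witt \cite{nw} showed that the integers
$$\tl_{i,j}(A)=\dim_k\Ext^i_R(k,H^{n-j}_I(R))$$
are invariants of $A$. They are the mixed characteristic version of the numbers $\lambda_{i,j}$ that Lyubeznik \cite{l1} attached to local rings containing a field.

For a projective scheme $X$ over a field, Lyubeznik \cite{l2} asked whether the numbers $\lambda_{i,j}$ at the vertex of an affine cone over $X$ are invariants of $X$. In positive characteristic, W. Zhang first proved that they take finitely many values \cite{z07}, and then that they do not depend on the embedding \cite{z11}; another proof is in \cite{perv}. In characteristic zero the answer is yes for smooth $X$ \cite{sw}, but no in general, by Reichelt--Saito--Walther \cite{rsw} and Wang \cite{wa}. To our knowledge, the mixed characteristic case has remained open, even over $\ZZ_p$.

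\begin{open}\label{open}
Let $X$ be a projective scheme over a Noetherian local ring of residue characteristic $p>0$, and let $A$ be the local ring at the closed vertex of an affine cone over $X$. Are the numbers $\tl_{i,j}(A)$ independent of the embedding used to form the cone?
\end{open}

We give a positive answer in full generality. A \emph{standard graded $B$-algebra} is a graded ring $A$ with $A_0=B$ that is generated over $B$ by finitely many elements of degree $1$. If $B$ is local, we write $\tl_{i,j}(A)$ for the numbers of the localization of $A$ at its homogeneous maximal ideal.

\begin{mthm}
Let $B$ be a Noetherian local ring of residue characteristic $p>0$. If $A$ and $A'$ are standard graded $B$-algebras and $\Proj A\cong\Proj A'$ as $B$-schemes, then
$$\tl_{i,j}(A)=\tl_{i,j}(A')\quad\text{for all }i,j.$$
\end{mthm}

\begin{mcor}
Problem \ref{open} has a positive answer. Moreover, for $B$ as above and any ideal $J\subset B$, the numbers $\tl_{i,j}$ of the Rees algebra $B[Jt]$ depend only on the blow-up of $J$ as a $B$-scheme.
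\end{mcor}

The arguments of \cite{z07,z11} rest on Frobenius. In mixed characteristic a lift of Frobenius need not preserve the zero set of $I$, so it need not act on $H^a_I(R)$. It does act on the middle term of the exact sequence
$$0\to H^a_I(R)\otimes\QQ_p/\ZZ_p\to H^a_I(R\otimes\QQ_p/\ZZ_p)\to H^{a+1}_I(R)_{\rm tors}\to0,$$
but the numbers $\tl_{i,j}$ involve the two outer terms separately. The left term is the image of the local cohomology of the generic fibre, and it is in characteristic zero that dependence on the embedding occurs. We determine this image in Proposition \ref{duality}. Here are two algebraic consequences.

\begin{thm}\label{structure}
Let $I$ be an ideal of a ring $R$, and let $a$ be an integer.
\begin{enumerate}
\item[(a)] If $R$ is smooth over $\ZZ_{(p)}$, then $H^a_I(R)\otimes\QQ_p/\ZZ_p$ is generated, over the ring of differential operators of $R$, by the image of $\Ext^a_R(R/I,R)\otimes\QQ$.
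\item[(b)] If $R$ is smooth over $\ZZ_{(p)}$, or is an unramified regular local ring of mixed characteristic $(0,p)$, then the image of $H^a_I(R)\to H^a_I(R/p)$ is an $F$-submodule. Hence the kernel and cokernel of $p$ on $H^a_I(R)$ are $F$-finite $F$-modules over $R/p$ in the sense of \cite{lf}.
\end{enumerate}
\end{thm}

Part (a) is a counterpart of the generation theorem of \cite{abl} in characteristic $p$. It implies that $H^a_I(R)$ modulo torsion is a $\QQ$-vector space whenever $\Ext^a_R(R/I,R)\otimes\QQ=0$, with no hypothesis on the special fibre; compare \cite{lsw,ma}. The modules in (b) were studied as $D$-modules in \cite{l00,bblsz}. The point of (b) is that $I$ need not be compatible with any lift of Frobenius. We also obtain, in Theorem \ref{formula}, a topological formula for $\tl_{i,j}$ for schemes of finite type over the Witt vectors. It is an analogue of the equal characteristic formulas of \cite{gs,bb,rsw,perv}.

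In Section 2 we express Bass numbers through coinvariants of differential operators, which replace the stable part of Frobenius used in \cite{z07}. Section 3 contains the input from $p$-adic Hodge theory and the proofs of Theorems \ref{structure} and \ref{formula}. The Main Theorem is proved in Section 4.

\section{Some results on coinvariants}
We fix some conventions. Put $\Lambda=\QQ_p/\ZZ_p$; ``torsion'' means $p$-power torsion. Sheaves are taken on the small \'etale site. For a locally closed immersion $u:U\to P$ we put $\RG_U(P,\cF)=\RHom(u_!\ZZ,\cF)$. This is cohomology with supports in $U$, computed on any open subscheme in which $U$ is closed. Diagrams of complexes are strictly commutative diagrams up to quasi-isomorphism, so that homotopy fibres, written $\fib$, are functorial.

In this section $S$ is a Noetherian flat $\ZZ_{(p)}$-algebra, and $P$ is a smooth separated $S$-scheme of finite type and of pure relative dimension. Let $\cD$ be the sheaf of all $S$-linear differential operators on $P$. By a $\cD$-module we mean a quasi-coherent right $\cD$-module; an example is the relative canonical sheaf $\omega=\omega_P$. The sheaf of \emph{coinvariants} of a $\cD$-module $\cN$ is
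$$\Phi(\cN)=\cN\otimes_{\cD}\cO_P.$$
It is the quotient of $\cN$ by the images of the operators that kill $1$, and is a sheaf of $S$-modules. If $P=\Spec R$, we also write $\Phi(N)=N\otimes_{D_R}R$. For $R'$ \'etale over $R$ one has $D_{R'}=R'\otimes_RD_R$, so the coinvariants of a $D_{R'}$-module can be computed over either ring.

\begin{lem}\label{exact}
Let $\cN$ be a torsion $\cD$-module.
\begin{enumerate}
\item[(a)] $\Tor_i^{\cD}(\cN,\cO_P)=0$ for $i>0$. Thus $\Phi$ is exact on torsion modules. The same holds for torsion $D_R$-modules when $P=\Spec R$.
\item[(b)] If $P=\Spec R$ and $N=\Gamma(P,\cN)$, then $\RG(P,\Phi(\cN))=\Phi(N)$. Hence $\RG_{V(I)}(P,\Phi(\cN))$ is obtained by applying $\Phi$ to the \v Cech complex of $N$ on generators of $I$, and its cohomology modules are the $\Phi(H^a_I(N))$.
\item[(c)] If moreover $R=S[x_1,\dots,x_n]$ and $N$ is supported on $V(x_1,\dots,x_n)$, then the composite $\RHom_R(R/(x),N)\to N\to\Phi(N)$ is a quasi-isomorphism.
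\end{enumerate}
\end{lem}

\begin{proof}
By d\'evissage and passage to filtered colimits we may assume $p\cN=0$. As $\cD$ and $\cO_P$ are flat over $\ZZ$, we may then replace $S$ and $P$ by their reductions modulo $p$. Now $\cD$ is the union of the rings $\cD^{(e)}=\mathcal{E}nd_{\cO_{P^{(e)}}}(\cO_P)$, where $P\to P^{(e)}$ is the $e$-th relative Frobenius. This map is a finite locally free universal homeomorphism. By Morita theory, $-\otimes_{\cD^{(e)}}\cO_P$ is an exact functor with values in quasi-coherent sheaves on $P^{(e)}$. Taking the colimit over $e$ gives (a) and (b).

For (c), let $N_e\subset N$ be the annihilator of $(x_1^{p^e},\dots,x_n^{p^e})$. It is a module over the matrix algebra $\End_S(R/(x_1^{p^e},\dots,x_n^{p^e}))$, so Morita theory gives $N_e=N_0\otimes_SD^{(e)}/(x)D^{(e)}$. Hence $N=N_0\otimes_SD_R/(x)D_R\cong N_0\otimes_SH^n_{(x)}(\omega)$, and both ends of the composite are $N_0$.
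\end{proof}

For a torsion $S$-module $N$ put $\cT_P(N)=\Phi(\omega_P\otimes_SN)$, and put $\cT=\cT_P=\cT_P(S\otimes\Lambda)$.

\begin{lem}\label{trace}
The following hold for $\cT$, and for $\cT(N)$ in its place.
\begin{enumerate}
\item[(a)] Let $q:\Aff^{n+1}_S\setminus0\to\PP^n_S$ be the projection. The map $q_*\omega\to\omega_{\PP^n}$ onto the degree-$0$ part induces $\mathrm Rq_*\cT\cong\cT_{\PP^n}$. Also $\RG_{V(\mathfrak a)}(\Aff^{n+1}_S,\cT)=0$ for every ideal $\mathfrak a\subset S$.
\item[(b)] Let $g:P\times\PP^m\to P$ be the projection. The trace $\mathrm Rg_*\omega[m]\cong\omega_P$ induces $\mathrm Rg_*\cT[m]\cong\cT_P$.
\item[(c)] Suppose that $P$ is affine, and that $U\subset P\times\Aff^m$ is a closed subscheme on which $g$ is a closed immersion. Then the trace $\RG_U(P\times\PP^m,\cT)[m]\to\RG_{g(U)}(P,\cT)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
In one variable $z$, the divided power operators act by
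$$(z^{c+b}dz)\cdot\partial^{[b]}=\binom{-c-1}{b}z^c\,dz.$$
For $c=-1$ these coefficients vanish for all $b\ge1$. For $c\ne-1$ one of them, with $b\geq 1$, is prime to $p$, because $(1+y)^{-c-1}\neq1$ in $\FF_p[[y]]$. Thus $S[z]dz$ has zero coinvariants, and the residue identifies the coinvariants of $S[z,z^{-1}]dz$ and of $H^1_{(z)}(S[z]dz)$ with $S$. Coinvariants commute with external tensor products.

Since $q$ is locally a product with $\mathbb G_m$, (a) follows from Lemma \ref{exact}(b). In the \v Cech complex of the standard cover of $\PP^m$, only the last term has nonzero coinvariants, and on it the trace is the iterated residue. This gives (b). In (c), the coordinates of $\Aff^m$ restricted to $U$ extend to functions on $P$. After a translation over $P$ we may thus assume $U\subset P\times0$. Then $\RG_U(P\times\PP^m,\omega)[m]=\RG_{g(U)}(P,\omega)\otimes_SH^m_{(z)}(\omega_{\Aff^m})$, and the trace is again the residue.
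\end{proof}

A \emph{marking} of a complex $T$ is a choice of submodules $L^a\subset H^a(T)$ for all $a$. Given a marking, let $\Fil_aT$ be the subcomplex that equals $T$ in degrees $<a$, is zero in degrees $>a$, and consists in degree $a$ of the cocycles whose class lies in $L^a$. Put
$$\gr_aT=\Fil_aT/\Fil_{a-1}T.$$
Its cohomology is $H^{a-1}(T)/L^{a-1}$ in degree $a-1$ and $L^a$ in degree $a$. The construction is functorial for maps preserving markings. A quasi-isomorphism that maps one marking onto the other induces quasi-isomorphisms on all $\gr_a$.

We call a class in $H^a_U(P,\cT)$ \emph{liftable} if it comes from $H^a_U(P,\omega)\otimes\QQ$ through the maps $\omega\otimes\QQ\to\omega\otimes\Lambda\to\cT$. Complexes of the form $\RG_U(P,\cT)$ will always be marked by their liftable classes.

A \emph{cube} is a diagram of complexes $T_\sigma$ indexed by the subsets $\sigma\subset\{1,\dots,m\}$, with maps $T_\sigma\to T_\tau$ for $\sigma\subset\tau$. Its \emph{total complex} is the total complex of $T_\emptyset\to\bigoplus_{|\sigma|=1}T_\sigma\to\cdots$, with $T_\emptyset$ unshifted. If the $T_\sigma$ are compatibly marked, we write $G_a(T)$ for the total complex of the cube $\gr_aT_\sigma$.

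\begin{pro}\label{bass}
Suppose that $S$ is local, with residue field $k$ of characteristic $p$. Let $I$ be an ideal of $R=S[x_1,\dots,x_n]$, and regard $k$ as an $R/(x)$-module. Let $V_1,\dots,V_m$ be affine open subsets of $\Spec R\setminus V(x)$ that cover $V(I)\setminus V(x)$. Put $V_\sigma=\bigcap_{t\in\sigma}V_t$, with $V_\emptyset=\Spec R$, and $T_\sigma=\RG_{V(I)}(V_\sigma,\cT)$. Then
$$\Ext^i_R(k,H^a_I(R))\cong\Ext^{i+a-1}_S(k,G_a(T)).$$
\end{pro}

\begin{proof}
Let $C$ be the \v Cech complex of $\omega(V_\sigma)$ on fixed generators of $I$, so that $T_\sigma=\Phi(C\otimes\Lambda)$. The terms of $C$ and of $C/\tau^{\le a}C$ are torsion-free. By Lemma \ref{exact}(a), $\Phi(\tau^{\le a}C\otimes\Lambda)$ is therefore a subcomplex of $T_\sigma$. In degree $a$ it contains the coboundaries, and it consists of cocycles that represent exactly the liftable classes. So it equals $\Fil_aT_\sigma$.

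Let $M=H^a_I(\omega)\cong H^a_I(R)$, and let $M_\sigma$ be its module of sections over $V_\sigma$. The complex $\tau^{\le a}C/\tau^{\le a-1}C$ is a torsion-free resolution of $M_\sigma[-a]$. Hence, functorially in $\sigma$,
$$\gr_aT_\sigma\cong(M_\sigma\otimes^L\Lambda)\otimes^L_{D_R}R\,[-a].$$
As $M$ is supported on $V(I)$, the total complex of the cube $M_\sigma$ is $\RG_{(x)}M$. Also $-\otimes^L\Lambda=\RG_{(p)}(-)[1]$. Lemma \ref{exact}(c), applied to the cohomology modules of $\RG_{(p,x)}M$, now gives
$$G_a(T)\cong\RG_{(p,x)}M\otimes^L_{D_R}R\,[1-a]\cong\RHom_R(R/(x),\RG_{(p,x)}M)[1-a].$$
Applying $\RHom_S(k,-)$ to the right side gives $\RHom_R(k,M)[1-a]$.
\end{proof}

\section{Some results on liftable classes}
In this section $k$ is an algebraically closed field of characteristic $p$, $W=W(k)$, and $K=W[1/p]$. Let $U$ be a separated $W$-scheme of finite type, and let $u:U\to Y$ be an immersion into a proper $W$-scheme. By proper base change, the derived $p$-completion of $\RG(Y,u_!\ZZ)$ is
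$$\sC(U):=\RG_c(U_k,\ZZ_p),$$
a perfect complex of $\ZZ_p$-modules. Restriction from $Y$ to $Y_{\bar K}$ defines the specialization map
$$\spe^i=\spe^i_U:H^i_c(U_k,\ZZ_p)\to H^i_c(U_{\bar K},\QQ_p).$$

The next proposition says that coherent cohomology detects the kernel of $\spe^i$, whatever the scheme structures are. A related use of $p$-adic Hodge theory appears in \cite{ber}.

\begin{pro}\label{key}
Let $Y$ be a proper $W$-scheme, let $Z\subset Y$ be a closed subscheme with ideal sheaf $\cG$, and let $U=Y\setminus Z$. Let $c:\sC(U)\to\RG(Y,\cG)$ be obtained from $u_!\ZZ\to\cG$ by $p$-completion. Then the kernel of
$$c:H^i\sC(U)\otimes_{\ZZ_p}K\to H^i(Y,\cG)\otimes_WK$$
is $(\ker\spe^i)\otimes_{\ZZ_p}K$.
\end{pro}

\begin{proof}
For a $W$-scheme $Y$, let $\dR_r(Y)$ be its derived de Rham cohomology relative to $W$, modulo the $r$-th step of the Hodge filtration. Thus $\dR_1(Y)=\RG(Y,\cO_Y)$. This functor satisfies \'etale descent, so the unit gives a natural map $\RG(Y,\ZZ)\to\dR_r(Y)$. For proper $Y$ the target has finitely generated cohomology modules, and is therefore derived $p$-complete. We obtain natural maps
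$$\gamma_r:\sC(Y)\to\dR_r(Y)[1/p],\qquad\gamma:\sC(Y)\to\dR(Y):=\mathrm R\varprojlim_r\big(\dR_r(Y)[1/p]\big).$$
By the main theorem of \cite{bh}, $\dR(Y)$ is Hartshorne's algebraic de Rham cohomology of $Y_K$. By the comparison with singular cohomology \cite[IV.1.1]{ha}, it satisfies descent for proper hypercoverings of $Y_K$.

We use Beilinson's construction of the period map \cite[\S\S2--3]{be}. An \emph{arithmetic pair} is a dense open immersion $T\subset\bar T$ of a $\bar K$-variety into a reduced proper flat $\cO_{\bar K}$-scheme. Such pairs, and already the semistable ones, form a base for the $h$-topology on $\bar K$-varieties. Let $\cA_r$ be the $h$-sheafification of the logarithmic version of $(T,\bar T)\mapsto\dR_r(\bar T)$. Beilinson proves the following.
\begin{enumerate}
\item[(i)] The unit $\ZZ\to\cA_r$ induces an isomorphism
$$\RG(Y_{\bar K},\QQ_p)\otimes B^+_{\dR}/\Fil^r\cong\RG_h(Y_{\bar K},\cA_r)^{\wedge}_p[1/p].$$
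\item[(ii)] For $Y_K$ smooth and proper, pullback of forms and (i) give a map $\RG_{\dR}(Y_K)\to\RG(Y_{\bar K},\QQ_p)\otimes B^+_{\dR}$ whose $B_{\dR}$-linear extension is an isomorphism.
\end{enumerate}

A proper $W$-scheme $Y$ functorially determines an arithmetic pair, namely $(Y_{\bar K})_{\rm red}$ inside its closure in $Y_{\cO_{\bar K}}$. Pullback to this pair, followed by sheafification and (i), gives natural $K$-linear maps
$$\rho_r:\dR_r(Y)[1/p]\to\RG(Y_{\bar K},\QQ_p)\otimes B^+_{\dR}/\Fil^r.$$
Let $\rho$ be their limit. Its $B_{\dR}$-linear extension is an isomorphism for every proper $Y$. Indeed, resolution of singularities provides a simplicial proper $Y$-scheme whose generic fibre is a hypercovering of $Y_K$ by smooth varieties, and descent reduces us to (ii).

We claim that $\rho_r\gamma_r=\spe\otimes1$, functorially in $Y$ and $r$. Consider the presheaf $(T,\bar T)\mapsto\RG(\bar T_{\text{\'et}},\ZZ)$. A class of positive degree dies on a finite surjective cover of $\bar T$: the absolute integral closure of a component of $\bar T$ is irreducible with strictly henselian local rings, so constant sheaves on it are acyclic. Hence the $h$-sheafification of this presheaf is $\ZZ$, and the sheafification map is restriction to $T$. Sheafifying the unit maps $\RG(\bar T,\ZZ)\to\dR_r(\bar T)$ therefore gives a natural commutative square
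$$\begin{CD}
\RG(Y,\ZZ)@>>>\dR_r(Y)\\
@VVV@VVV\\
\RG_h(Y_{\bar K},\ZZ)@>>>\RG_h(Y_{\bar K},\cA_r),
\end{CD}$$
whose left arrow is restriction and whose bottom arrow is the unit. Completing at $p$ proves the claim.

Now take the fibres of restriction from $Y$ to $Z$ in all of these functors. Then $\gamma_1$ becomes $c$, and $\rho$ is injective on cohomology. Let $\alpha\in H^i\sC(U)\otimes K$. If $\spe(\alpha)=0$, then $\rho\gamma(\alpha)=0$, so $\gamma(\alpha)=0$ and $c(\alpha)=0$. If $c(\alpha)=0$, then $\rho_1\gamma_1(\alpha)=0$. This says that $\spe(\alpha)$ vanishes after extending scalars from $K$ to the field $B^+_{\dR}/\Fil^1$, so $\spe(\alpha)=0$.
\end{proof}

We now take $S=W$ in Section 2. Part (a) below is a variant of known dualities in characteristic $p$ (compare \cite{mi,ek}). Its proof is a stable part computation like that of \cite{z07}.

\begin{pro}\label{duality}
Let $U$ be a locally closed subscheme of $\PP=\PP^n_W$.
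\begin{enumerate}
\item[(a)] For every torsion $W$-module $N$ there is an isomorphism, natural in $N$ and under restriction to open subsets of $U$,
$$\RG_U(\PP,\cT(N))[n]\cong\RHom_{\ZZ_p}(\sC(U),N).$$
For $N=k$, the Cartier operator acts on $\Hom(H^i_c(U_k,\FF_p),k)$ by taking $p$-th roots of values.
\item[(b)] The liftable classes in $H^{n-i}_U(\PP,\cT)=\Hom(H^i\sC(U),K/W)$ are exactly the functionals that vanish on $\ker\spe^i$. All of them come from $\Ext^{n-i}(\cO_U,\omega)\otimes\QQ$, where $\Ext$ is computed on an open subscheme in which $U$ is closed.
\end{enumerate}
\end{pro}

\begin{proof}
For any sheaf $\cF$ there is a natural map
\begin{equation}\label{pairing}
\RG_U(\PP,\cF)=\RHom(u_!\ZZ,\cF)\to\RHom_{\ZZ}(\RG(\PP,u_!\ZZ),\RG(\PP,\cF)).
\end{equation}
By Lemma \ref{trace}(b), $\RG(\PP,\cT(N))=N[-n]$. So for $N$ of finite length, \eqref{pairing} is a map as in (a). Both sides of (a) commute with filtered colimits in $N$, which defines the map in general. To prove it is an isomorphism we may assume, by long exact sequences, that $N=k$ and that $U$ is closed.

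Let $\kappa$ be the Cartier operator on $\omega_k$, that is, the trace of Frobenius. Duality for Frobenius identifies $\omega_k\to\omega_k\otimes_{\cD^{(e)}}\cO$ with $\kappa^e$. Thus $\cT(k)=\varinjlim_\kappa\omega_k$, and
$$H^{n-i}_U(\PP,\cT(k))=\varinjlim\nolimits_\kappa H,\qquad\text{where }H=H^{n-i}_U(\PP,\omega_k).$$
By Serre duality, $H$ is the colimit of the finite-dimensional spaces $H^i(U_s,\cO)^*$, where $U_s$ runs over the infinitesimal neighbourhoods of $U_k$ in $\PP_k$. On these spaces $\kappa$ is the transpose of Frobenius. It follows that $H\to\varinjlim_\kappa H$ is surjective, and that its kernel is the $\kappa$-nilpotent part of $H$. On the other hand, $H^i(U_s,\cO)$ is the sum of its Frobenius-nilpotent part and its stable part, and the latter is $H^i(U_k,\FF_p)\otimes k$ by Artin--Schreier theory. The map $H\to\Hom(H^i(U_k,\FF_p),k)$ given by \eqref{pairing} restricts functionals to the stable part. So it is surjective, and its kernel is $\kappa$-nilpotent. This proves the isomorphism. The last assertion of (a) holds because \eqref{pairing} is natural in $\cF$, and $\kappa$ acts on $H^n(\PP_k,\omega_k)=k$ by taking $p$-th roots.

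For (b), let $\mathcal I\subset\mathcal J$ be the ideal sheaves of the scheme-theoretic closure $\bar U$ and of $\bar U\setminus U$. Put $\cG_s=\mathcal J^s/\mathcal I^s$. The maps $u_!\ZZ\to\cG_s$ give
$$H^{n-i}_U(\PP,\omega)=\varinjlim_s\Ext^{n-i}(\cG_s,\omega),$$
by the usual formula for the two closed sets and the five lemma. Under \eqref{pairing} for $\cF=\omega$, an element $\xi\in\Ext^{n-i}(\cG_s,\omega)$ gives the functional $\alpha\mapsto\langle\xi,c(\alpha)\rangle\in W$, where $\langle\ ,\ \rangle$ is the Serre pairing. Apply Serre duality over $K$, and Proposition \ref{key} with $Y=V(\mathcal I^s)$ and $Z=V(\mathcal J^s)$. We find that for \emph{every} $s$ the image of $\Ext^{n-i}(\cG_s,\omega)\otimes\QQ$ in $\Hom(H^i\sC(U),K)$ is $\Hom(\im\spe^i,K)$. Since $\im\spe^i$ is a finite free $\ZZ_p$-module, this space maps onto $\Hom(\im\spe^i,K/W)$. This gives the first assertion. The second follows from the case $s=1$, as $\cG_1$ restricts to $\cO_U$ away from $\bar U\setminus U$.
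\end{proof}

\begin{rem}\label{smooth}
The statements of Proposition \ref{duality} about cohomology modules also hold for $U=\Spec R/I$ inside $\Spec R$, for any smooth $W$-algebra $R$ of relative dimension $n$. Write $R=R'/\mathfrak b$, with $R'$ a polynomial ring in $n+e$ variables, and let $I'$ be the preimage of $I$. The left $D_R$-module $D_{R'}/\mathfrak bD_{R'}$ is locally free, with basis the divided powers of the normal derivations, and $H^e_{\mathfrak b}(\omega_{R'})=\omega_R\otimes_{D_R}D_{R'}/\mathfrak bD_{R'}$. So for every $W$-module $N$,
$$H^{a+e}_{I'}(\omega_{R'}\otimes N)=H^a_I(\omega_R\otimes N)\otimes_{D_R}D_{R'}/\mathfrak bD_{R'}.$$
Hence the trace map $H^a_I(\omega_R\otimes N)\to H^{a+e}_{I'}(\omega_{R'}\otimes N)$ is an isomorphism on coinvariants. It commutes with the Cartier operators for $N=k$, and with the maps from $\Ext^a_R(R/I,\omega_R)=\Ext^{a+e}_{R'}(R/I,\omega_{R'})$ for $N=W$.
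\end{rem}

To pass from coinvariants back to modules we need one more fact.

\begin{lem}\label{detect}
Let $R$ be a smooth $W$-algebra, and let $N$ be a nonzero $D_R$-subquotient of $H^a_I(\omega\otimes\Lambda)$ or of $H^a_I(\omega/p)$. Then $\Phi(N_f)\ne0$ for some $f\in R$.
\end{lem}

\begin{proof}
The module $H=H^a_I(\omega\otimes\Lambda)$ is the union of its submodules $H[p^r]$. The successive quotients embed in $H[p]$, which is a quotient of $H^a_I(\omega/p)$. Put $\bar R=R/p$. By \cite[Theorem 3.2 and \S5]{lf}, $H^a_I(\bar R)$ has finite length both as an $F$-module and as a $D$-module. Since $\Phi$ is exact, we may assume that $N$ is a simple subquotient of $\omega\otimes M$, where $M$ is a simple $F$-finite $F$-module. Frobenius pullback is an autoequivalence of the category of $D$-modules, so the $D$-socle of $M$ is an $F$-submodule. Hence $M$ is semisimple over $D$, and $N$ is a direct summand of $\omega\otimes M$.

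Let $\mathfrak p$ be an associated prime of $N$. Then $H^0_{\mathfrak p}(M)$ is a nonzero $F$-submodule of $M$, so it equals $M$. After inverting an element outside $\mathfrak p$, we may assume that $\bar R/\mathfrak p$ is smooth. By Kashiwara's equivalence (\cite[Proposition 3.1]{lf}, \cite{ek}), $\RHom_{\bar R}(\bar R/\mathfrak p,M)$ is concentrated in degree $0$, where it is an $F$-finite $F$-module over $\bar R/\mathfrak p$ up to a twist by a line bundle. A root of such a module has the same rank as its Frobenius pullback, so the module is finitely generated after inverting one more element outside $\mathfrak p$.

Thus $\RHom_{\bar R}(\bar R/\mathfrak p,N)$ is a nonzero finitely generated module. For a maximal ideal $\mathfrak m$ in its support, $\RHom_{\bar R}(\bar R/\mathfrak m,N)\ne0$, and so some $H^b_{\mathfrak m}(N)$ is nonzero. This module contains the simple module $D_{\bar R}/\mathfrak mD_{\bar R}$, whose coinvariants are $k$. Therefore $\Phi(H^b_{\mathfrak m}(N))\ne0$. By Lemma \ref{exact}(b), this is a cohomology module of a complex whose terms are sums of modules $\Phi(N_f)$.
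\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
First let $R$ be smooth over $\ZZ_{(p)}$. By faithfully flat base change we may assume instead that $R$ is smooth over $W$, of pure relative dimension $n$. Tensoring with $\omega$ turns left $D$-modules into right ones.

(a) Let $N'$ be the $D$-submodule of $N=H^a_I(\omega)\otimes\Lambda\subset H^a_I(\omega\otimes\Lambda)$ generated by the image of $\Ext^a_R(R/I,\omega)\otimes\QQ$. For every $f$, the submodule $\Phi(N_f)$ of $\Phi(H^a_I(\omega_f\otimes\Lambda))$ consists of the liftable classes. By Proposition \ref{duality}(b) and Remark \ref{smooth}, it equals $\Phi(N'_f)$. Lemma \ref{detect} gives $N/N'=0$.

(b) Let $M$ be the image of $H^a_I(R)$ in $H^a_I(R/p)$. Let $M'$ be the $R$-span of the image of $M$ under the natural Frobenius action. We must show $M'=M$. Both are $D$-submodules, as $M'$ is the Frobenius pullback of $M$, and $\kappa(\omega\otimes M')=\omega\otimes M$.

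The module $\omega\otimes M$ is the preimage of $H^a_I(\omega)\otimes\Lambda$ under $H^a_I(\omega/p)\to H^a_I(\omega\otimes\Lambda)$. Let $U=\Spec(R/I)_f$. By Proposition \ref{duality}, the subspace
$$\Phi(\omega\otimes M_f)\subset\Hom(H^{n-a}_c(U_k,\FF_p),k)$$
is the annihilator of the image of $\ker\spe_U^{n-a}$. It is defined over $\FF_p$, so the bijection $\kappa$ maps it onto itself. Hence $\Phi(\omega\otimes M'_f)=\Phi(\omega\otimes M_f)$ for all $f$. Lemma \ref{detect}, applied to the quotients of $\omega\otimes(M+M')$ by $\omega\otimes M$ and by $\omega\otimes M'$, gives $M=M'$.

If $R$ is an unramified regular local ring, then $\ZZ_{(p)}\to R$ is a regular homomorphism. By Popescu's theorem \cite{po}, $R$ is a filtered colimit of smooth $\ZZ_{(p)}$-algebras. Generators of $I$ come from one of them, and the formation of $M$ and $M'$ commutes with the colimit. So again $M=M'$.

Finally, $H^a_I(R)/p=M$ and $H^{a+1}_I(R)[p]=H^a_I(R/p)/M$. These are $F$-finite, since $F$-submodules and quotients of $F$-finite modules are $F$-finite \cite[Theorem 2.8]{lf}.
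\end{proof}

Every closed point in the special fibre of a $W$-scheme of finite type has a neighbourhood of the form considered in the next theorem.

\begin{thm}\label{formula}
Let $X\subset\Aff^n_W$ be a closed subscheme containing the point $o=(p,x_1,\dots,x_n)$. For $\sigma\subset\{1,\dots,n\}$, let $U_\sigma\subset X$ be the open subset where $\prod_{t\in\sigma}x_t$ is invertible. Mark $\sC(U_\sigma)$ by the kernels of the specialization maps, and let $E_j$ be the total complex of
$$\cdots\to\bigoplus_{|\sigma|=2}\gr_j\sC(U_\sigma)\to\bigoplus_{|\sigma|=1}\gr_j\sC(U_\sigma)\to\gr_j\sC(X),$$
with the last term unshifted. Then
$$\tl_{i,j}(\cO_{X,o})=\dim_{\FF_p}H^{j-i}(E_j\otimes^L_{\ZZ_p}\FF_p).$$
\end{thm}

\begin{proof}
Apply Proposition \ref{bass} with $S=W$, $V_t=\{x_t\ne0\}$ and $a=n+1-j$. By Proposition \ref{duality}, $T_\sigma[n]$ is the dual of $\sC(U_\sigma)$ under the exact functor $\Hom_{\ZZ_p}(-,K/W)$, and its marking is the annihilator of the marking of $\sC(U_\sigma)$. So $\Fil_aT_\sigma$ is the annihilator of $\Fil_{n-a}\sC(U_\sigma)$, and $G_a(T)=\RHom_{\ZZ_p}(E_j,K/W)[-n]$. Therefore
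$$\Ext^{i+a-1}_W(k,G_a(T))=H^{i-j}\RHom_{\ZZ_p}(E_j,k),$$
which is the space of maps from $H^{j-i}(E_j\otimes^L\FF_p)$ to $k$.
\end{proof}

\section{The proof of the main theorem}
Let $S$ be a Noetherian flat $\ZZ_{(p)}$-algebra and let $B=S/\mathfrak a$. Let $X$ be a $B$-scheme with closed immersions into $P_1=\PP^{n_1}_S$ and $P_2=\PP^{n_2}_S$, and hence into $P_{12}=P_1\times_SP_2$. All coinvariants in this section are relative to $S$.

Choose a finite open cover $U_1,\dots,U_m$ of $X$ such that, for $\nu=1,2$, each $U_t$ is cut out by an affine open subset of a standard chart of $P_\nu$. This is possible because the intersection of two affine open subsets of $X$ is covered by subsets that are principal in both. For $\sigma\ne\emptyset$ put $U_\sigma=\bigcap_{t\in\sigma}U_t$.

Let $P$ be one of $P_1,P_2,P_{12}$, and let $P_B=P\times_S\Spec B$. For a sheaf $\cF$ on $P$, define cubes $\sQ(P,\cF)$ and $\sE(P)$ by
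\begin{align*}
\sQ_\emptyset(P,\cF)&=\fib\big(\RG_X(P,\cF)\to\RG_{P_B}(P,\cF)\big),\\
\sE_\emptyset(P)&=\fib\big(\RHom(\cO_X,\omega)\to\RHom(\cO_{P_B},\omega)\big),
\end{align*}
and, for $\sigma\ne\emptyset$,
$$\sQ_\sigma(P,\cF)=\RG_{U_\sigma}(P,\cF),\qquad\sE_\sigma(P)=\RG(U_\sigma,\mathrm R\mathcal Hom(\cO_X,\omega)).$$
The maps in each cube are restrictions. There is a natural map $\sE(P)\to\sQ(P,\omega)$. We mark $\sQ(P,\cT)$ by the classes that come from $\sQ(P,\omega)\otimes\QQ$, and again call them liftable.

We first relate these cubes to the cone. The treatment of the degree-$0$ part of $\Ext$ follows \cite[\S2]{z07}.

\begin{lem}\label{cone}
Let $n=n_1$ and $R=S[x_0,\dots,x_n]$. Let $A=R/I$ be a graded quotient with $A_0=B$ and $\Proj A=X\subset P_1$. Let $V_t\subset\Spec R\setminus V(x)$ be the preimage of the chosen affine open subset of $P_1$ that cuts out $U_t$, and put $T_\sigma=\RG_{V(I)}(V_\sigma,\cT)$ as in Proposition \ref{bass}. Then $T\cong\sQ(P_1,\cT)$ as marked cubes. Under this isomorphism, the image of $\Ext^a_R(A,\omega_R)\otimes\QQ$ in $H^aT_\emptyset$ is the image of $H^a\sE_\emptyset(P_1)\otimes\QQ$.
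\end{lem}

\begin{proof}
Let $q$ be as in Lemma \ref{trace}(a). For a sheaf $\cF$ on $\Spec R$, the square
$$\begin{CD}
\RG_{V(I)}(\Spec R,\cF)@>>>\RG_X(P_1,\mathrm Rq_*\cF)\\
@VVV@VVV\\
\RG_{V(\mathfrak a)}(\Spec R,\cF)@>>>\RG_{(P_1)_B}(P_1,\mathrm Rq_*\cF)
\end{CD}$$
is homotopy cartesian, since both rows have fibre $\RG_{V(\mathfrak a,x)}(\Spec R,\cF)$. For $\cF=\cT$, Lemma \ref{trace}(a) shows that the lower left corner vanishes and that $\mathrm Rq_*\cT=\cT_{P_1}$. This gives $T\cong\sQ(P_1,\cT)$.

For $\cF=\omega$ the square is graded, and its lower left corner lives in positive degrees. So the degree-$0$ part of the cube $\RG_{V(I)}(V_\sigma,\omega)$ is $\sQ(P_1,\omega)$. The components of nonzero degree map to zero in $T$ after tensoring with $\QQ$. This follows by applying Lemma \ref{trace}(a) to each term of the \v Cech complex on homogeneous generators of $I$. Hence the markings agree.

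It remains to see that $\RHom_R(A,\omega_R)_0=\sE_\emptyset(P_1)$. Form the analogous square with left column $\RHom_R(A,\omega_R)\to\RHom_R(B[x],\omega_R)$. For $M=A$ or $M=B[x]$, the fibre of the corresponding row is $\RG_{(x)}\RHom_R(M,\omega_R)$. By graded local duality its degree-$0$ part is $\RHom_S(M_0,S)[-n-1]$, and $M_0=B$ in both cases. So this square is homotopy cartesian in degree $0$, where its lower left corner vanishes.
\end{proof}

\begin{pro}\label{compare}
Suppose that $S$ is a filtered colimit of smooth $\ZZ_{(p)}$-algebras. Then the trace map
$$\sQ(P_{12},\cT)[n_2]\to\sQ(P_1,\cT)$$
is a quasi-isomorphism of cubes, and it maps the liftable classes onto the liftable classes.
\end{pro}

\begin{proof}
The trace is a quasi-isomorphism with supports in each $U_\sigma$, by Lemma \ref{trace}(c). By Mayer--Vietoris it is one with supports in $X$. By Lemma \ref{trace}(b) it is one with supports in $(P_{12})_B$ and $(P_1)_B$. This proves the first assertion. The trace for $\cT$ is induced by the trace for $\omega$, so liftable classes map to liftable classes. We must show that every liftable class for $P_1$ arises in this way.

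Assume first that $S$ is smooth over $\ZZ_{(p)}$, and let $D_S$ be its ring of differential operators. The schemes $P_1$ and $P_{12}$ are base changes of schemes over $\ZZ_{(p)}$. So $D_S$ acts on their relative canonical sheaves, and on a standard chart this action commutes with the operators $\partial^{[b]}$ in the chart coordinates. Thus $D_S$ acts on the sheaves $\cT$. The traces commute with $D_S$, being given by residues. It follows that the liftable classes for $P_{12}$ map onto a $D_S$-submodule $L'$ of the module $L$ of liftable classes in $H^a\sQ_\sigma(P_1,\cT)$.

We claim that $L$ is generated over $D_S$ by the image of $H^a\sE_\sigma(P_1)\otimes\QQ$. For $\sigma\ne\emptyset$, write $U_\sigma=\Spec R/I$, with $\Spec R$ open in a standard chart of $P_1$. For $\sigma=\emptyset$, choose $R$ and $I$ as in Lemma \ref{cone}. In both cases $\Spec R$ is open in an affine space over $S$, and $L$ is the image of $H^a_I(\omega)\otimes\Lambda$. The $\ZZ_{(p)}$-linear differential operators on $R$ are spanned by composites of three operators: first multiplication by an element of $R$, then an element of $D_S$, then some $\partial^{[b]}$. Multiplication preserves the image of $\Ext^a_R(R/I,\omega)\otimes\QQ$, and the image of $\partial^{[b]}$ for $b\ne0$ vanishes in the coinvariants. So the claim follows from Theorem \ref{structure}(a), together with Lemma \ref{cone} when $\sigma=\emptyset$.

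The projection $g:P_{12}\to P_1$ satisfies $\mathrm Rg_*\cO_X=\cO_X$ and $\mathrm Rg_*\cO_{(P_{12})_B}=\cO_{(P_1)_B}$. By Grothendieck duality, the trace $\sE(P_{12})[n_2]\to\sE(P_1)$ is a quasi-isomorphism. Hence $L'$ contains the generators of $L$ found above, and $L'=L$.

In general, write $S=\varinjlim S_\mu$ with each $S_\mu$ smooth over $\ZZ_{(p)}$. The ideal $\mathfrak a$, the scheme $X$, its two closed immersions and the chosen affine open subsets all descend to some $S_\mu$. We use their base changes for all larger indices. The cubes $\sQ(P,\omega)$ and $\sQ(P,\cT)$ are computed by finite \v Cech complexes of sections over affine open subsets, and relative coinvariants commute with base change. So the cohomology of these cubes commutes with the colimit over $\mu$, and so do the modules of liftable classes. A filtered colimit of surjections is surjective.
\end{proof}

\begin{proof}[Proof of Main Theorem]
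Replacing $B$ by its completion does not change the completed local rings of $A$ and $A'$ at their homogeneous maximal ideals. So we may write $B=S/\mathfrak a$, where $S$ is a complete unramified regular local ring of mixed characteristic, of dimension $d$ and with residue field $k$. By Popescu's theorem, $S$ is a filtered colimit of smooth $\ZZ_{(p)}$-algebras.

Write $A$ and $A'$ as graded quotients of polynomial rings over $S$ in $n_1+1$ and $n_2+1$ variables. This embeds $X=\Proj A\cong\Proj A'$ in $P_1$ and in $P_2$. Put $a=d+n_1+1-j$ and $b=a+n_2$. Then
\begin{align*}
\tl_{i,j}(A)&=\dim_k\Ext_S^{i+a-1}\big(k,G_a(\sQ(P_1,\cT))\big)\tag{i}\\
&=\dim_k\Ext_S^{i+b-1}\big(k,G_b(\sQ(P_{12},\cT))\big).\tag{ii}
\end{align*}
Here (i) follows from Proposition \ref{bass} and Lemma \ref{cone}. For (ii), Proposition \ref{compare} gives $G_a(\sQ(P_1,\cT))\cong G_b(\sQ(P_{12},\cT))[n_2]$. Since $b=d+n_1+n_2+1-j$, the last expression is symmetric in the two embeddings. It is therefore also equal to $\tl_{i,j}(A')$.
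\end{proof}

The Corollary follows. For nonempty $X$, the degree-$0$ part of the homogeneous coordinate ring is the image of $B$ in $H^0(X,\cO_X)$, a local ring that does not depend on the embedding. A Rees algebra is a standard graded $B$-algebra whose $\Proj$ is the blow-up.

\begin{ex}
Let $W$ be as in Section 3. Let $X\subset\PP^n_W$ be a flat local complete intersection of pure relative dimension $d$, with homogeneous coordinate ring $A$. Let $3\le j\le d+1$ and $a=n+2-j$. Since $a>n-d$, the module $H^a_I(R)$ is supported on $V(x)$, so $G_a(T)=\gr_aT_\emptyset$. Since $a<n$, Lemma \ref{cone} identifies this complex with $\gr_a\RG_X(\PP^n_W,\cT)$. Propositions \ref{bass} and \ref{duality} now give $\tl_{i,j}(A)=0$ for $i\ge2$, and
\begin{align*}
\tl_{0,j}(A)&=\dim_{\FF_p}\big((\ker\spe_X^{j-1})\otimes\FF_p\big),\\
\tl_{1,j}(A)&=\rank\spe_X^{j-2}+\dim_{\FF_p}H^{j-1}(X_k,\ZZ_p)[p].
\end{align*}
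\end{ex}

\end{document}
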